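# THE CUMULANT EXPANSION FOR THE ANDERSON LATTICE: A NECESSARY AND SUFFICIENT CONDITION FOR COMPLETENESS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which families of cumulant diagrams for the Anderson lattice conserve probability ("completeness"). A family does so on all lattices if and only if it is closed under fusing and splitting its external vertices. For an arbitrary ion, a closed family satisfies the equal-time product rules of the Hubbard operators, and its results in the full and reduced spaces differ at each order by $O(1/U)$. For every other family, the completeness defect in the reduced space equals the limiting difference between two values of one occupation number in the full space. It follows that, apart from the atomic limit and the exact expansion, no family of Dyson form and no $\Phi$-derivable family is complete on all lattices.

## 1. Introduction

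Hubbard operators allow one to discard the ionic states of high energy and to expand the Green's functions (GF) in cumulants of the remaining ones.$^{1-4}$ When only some diagrams are summed, the resulting occupation numbers need not add up to one. Foglio and Figueira$^5$ traced this failure, for the chain approximation (CHA) of the Anderson lattice, to an inconsistency already present in the full space. They also found that the inconsistency disappears in the "complete chain approximation" (CCHA), the last step resting on numerical checks for particular bands. Here we settle the question for every family of diagrams.

With the doubly occupied state removed, completeness is the relation

$$n_0+n_\uparrow+n_\downarrow=1. \tag{1}$$

Figueira and Foglio$^6$ showed that the CHA violates Eq. (1) although it is $\Phi$-derivable. They conjectured a way of enlarging any family so as to restore it, and verified several cases, but no general derivation was found.$^5$ The later X-boson method$^7$ imposes Eq. (1) with a Lagrange multiplier. Related violations are known in spin systems, where they are treated by grouping diagrams according to the number of momentum sums.$^{8,9}$ We know of no earlier necessary condition on a family.

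We call a family *closed* when its inclusion of a diagram depends only on the graph obtained by fusing the vertices that carry the two external operators. Our main result is that, order by order in the hybridization, four properties of a family are equivalent:

1. It is closed.
2. For every ion and every lattice, its equal-time GF are the values of one normalized linear average on the products of Hubbard operators.
3. For spin-½ ions in the reduced space, it satisfies Eq. (1) on every lattice.
4. For spin-½ ions in the full space, the two values of $n_\sigma$ obtained from the transitions $0\leftrightarrow\sigma$ and $\sigma\leftrightarrow d$ agree when $U\to\infty$, on every lattice.

"Every lattice" means every finite set of identical ions hybridized with any conduction levels, so that lattices with a basis are included.

That closure is sufficient follows from the Leonov–Shiryaev formula for cumulants of products.$^{10}$ Its necessity is harder, because different diagrams might cancel. We exclude this in Section 4, and then deduce that completeness is incompatible with the usual resummations.

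## 2. The Anderson Lattice and its Diagrams

With the chemical potential absorbed in the energies, the Hamiltonian is

$$\mathcal H=\sum_j h_j+\sum_{k\sigma}\varepsilon_kC^\dagger_{k\sigma}C_{k\sigma}+\sum_{jk\sigma}\left(V_{jk}f^\dagger_{j\sigma}C_{k\sigma}+{\rm H.c.}\right),\qquad h=\sum_a\varepsilon_aX_{aa}, \tag{2}$$

where $X_{ab}=|a\rangle\langle b|$. An ion has finitely many states, each with a definite number of electrons, and finitely many operators $f_\sigma$ that lower this number by one.

For the spin-½ ion, $\varepsilon_0=0$, $\varepsilon_\sigma=\varepsilon_f$, $\varepsilon_d=2\varepsilon_f+U$ and $f_\sigma=X_{0\sigma}+\sigma X_{\bar\sigma d}$. In its reduced space, $f_\sigma=X_{0\sigma}$.

The average over the conduction electrons replaces the hybridization by the time-ordered exponential of $\sum_{ij\sigma}\iint f^\dagger_{i\sigma}(\tau)W_{ij}(\tau-\tau')f_{j\sigma}(\tau')$. The kernel is antiperiodic, and for $0<\tau<\beta=1/T$ it is

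$$W_{ij}(\tau)=\sum_kV_{ik}V^*_{jk}\,\frac{e^{-\varepsilon_k\tau}}{1+e^{-\beta\varepsilon_k}}. \tag{3}$$

### 2.1. *The diagrams of the GF*

Let $A$ and $B$ be operators at the site $j$ that respectively lower and raise the electron number by one. We consider $G(\tau)=\langle(A(\tau)B(0))_+\rangle_{\mathcal H}$, where the subscript $+$ denotes time ordering. The term with $n$ lines $W$, which we call of order $n$, contains the string

$$A\,B\,f_1^\dagger f_1\cdots f_n^\dagger f_n. \tag{4}$$

Here $f_l^\dagger$ and $f_l$ are the two ends of line $l$.

A *diagram* $\pi$ is a partition of this string into vertices. Each vertex must contain equally many raising and lowering operators, and the lines must connect all the vertices. The value $G_\pi(\tau)$ is the product of four factors:

- $1/n!$;
- the sign of the permutation that regroups the string;
- the $n$ kernels $W$;
- one unperturbed time-ordered cumulant $\kappa$ for each vertex.

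This product is integrated over the internal times and summed, without restriction, over the internal sites and spins. A cumulant vanishes unless all its operators belong to one site. The sum of all $G_\pi$ is the cumulant expansion of $G$.$^{1,3,4}$

A *family* $\mathcal F$ is a set of diagrams that contains the one of order zero and is invariant under relabelling of the lines. We write $\chi(\pi)=1$ for its members, $\chi(\pi)=0$ otherwise, and $G_{\mathcal F}=\sum_\pi\chi(\pi)G_\pi$. Except in Section 3.3, all such sums are understood order by order.

The usual integrals of the spectral density against Fermi factors are the equal-time limits

$$[AB]_{\mathcal F}=G_{\mathcal F}(0^+),\qquad [BA]_{\mathcal F}=-G_{\mathcal F}(0^-). \tag{5}$$

### 2.2. *The closed families*

To *fuse* a diagram, merge the vertices containing $A$ and $B$, if they differ, and replace $A,B$ by a single number-conserving operator $O$. This gives a *rooted graph* $\gamma$, whose root is the vertex containing $O$. Its value $\langle O\rangle_\gamma$ is calculated by the same rules.

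Let $R$ be the set of line ends at the root. The diagrams that fuse to $\gamma$ form its *fibre*, which consists of:

- the *unsplit* diagram $\gamma_0$, with the vertex $\{A,B\}\cup R$;
- the *split* diagrams $\gamma_S$, with the vertices $\{A\}\cup S$ and $\{B\}\cup(R\setminus S)$, where $S\subset R$ has one more raising than lowering operator.

Every $\gamma_S$ is connected. Indeed, each component contains equally many raising and lowering operators, so that $A$ and $B$ lie in the same one.

A family is *closed* if it is a union of fibres. Its *closure* is the union of the fibres that it meets.

## 3. The Occupation Numbers of an Arbitrary Family

### 3.1. *The product rules*

Define

$$\langle O\rangle_{\mathcal F}=\sum_\gamma\chi(\gamma_0)\langle O\rangle_\gamma,\qquad \eta(A,B)=\sum_\gamma\sum_S\left[\chi(\gamma_S)-\chi(\gamma_0)\right]G_{\gamma_S}(0). \tag{6}$$

The split diagrams are continuous at $\tau=0$, because $A$ and $B$ then share cumulants only with operators whose times are integrated.

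**Theorem 1.** *For every ion, lattice and family, $\langle I\rangle_{\mathcal F}=1$ and*

$$[AB]_{\mathcal F}=\langle AB\rangle_{\mathcal F}+\eta(A,B),\qquad [BA]_{\mathcal F}=\langle BA\rangle_{\mathcal F}-\eta(A,B). \tag{7}$$

*Proof.* Let $Y_r$, with $r\in R$, be the operators at the root, taken at nonzero times. Introduce Grassmann variables $\theta_r$ and the unperturbed average with sources

$$E[\,\cdot\,]=\frac{\langle(\,\cdot\;e^{\sum\theta_rY_r})_+\rangle}{\langle(e^{\sum\theta_rY_r})_+\rangle}.$$

By the definition of cumulants, $E[O]$ generates the $\kappa(O,Y_S)$, while $E[AB]-E[A]E[B]$ generates the $\kappa(A,B,Y_S)$. At $\tau=0^+$ the ordered product of $A(\tau)$ and $B(0)$ is the single operator $AB$. The coefficient of $\prod_r\theta_r$ therefore gives the Leonov–Shiryaev relation

$$\kappa(AB,Y_R)=\kappa(A(0^+),B,Y_R)+\sum_S\pm\,\kappa(A,Y_S)\,\kappa(B,Y_{R\setminus S}), \tag{8}$$

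with the signs of the regrouping permutations. At $\tau=0^-$ the same holds with $-BA$ on the left.

Multiplying by the rest of the graph and integrating, we find

$$\langle AB\rangle_\gamma=G_{\gamma_0}(0^+)+\sum_SG_{\gamma_S}(0),\qquad -\langle BA\rangle_\gamma=G_{\gamma_0}(0^-)+\sum_SG_{\gamma_S}(0). \tag{9}$$

Eliminating $G_{\gamma_0}$ from Eq. (5) gives Eq. (7). Finally, $E[I]=1$ does not depend on the sources, so $\langle I\rangle_\gamma=0$ for every graph that has a line. ∎

For a closed family $\eta=0$, and property 2 follows. All the transitions involving a state $a$ then give the same $n_a=\langle X_{aa}\rangle_{\mathcal F}$, and $\sum_an_a=1$. The kinematic restrictions $[X_{ab}X_{cd}]_{\mathcal F}=0$ for $b\ne c$ hold as well. In particular, property 2 implies property 3.

### 3.2. *The reduced space and the full space*

Let $P$ project on the retained ionic states, and let every removed state lie at least $\Delta$ above the lowest retained one. A superscript $P$ indicates a calculation in the reduced space, where each operator $Y$ is replaced by $PYP$. We normalize the ionic operators to norm at most one and set

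$$w=\max_i\sum_j\sup_\tau\left(|W_{ij}(\tau)|+|W_{ji}(\tau)|\right).$$

**Theorem 2.** *For every rooted graph $\gamma$, split diagram $\gamma_S$ and diagram $\pi$,*

$$|\langle O\rangle_\gamma-\langle O\rangle^P_\gamma|\le \frac C\Delta,\qquad |G_{\gamma_S}(\tau)-G^P_{\gamma_S}(\tau)|\le\frac C\Delta, \tag{10}$$

$$|G_\pi(\tau)-G^P_\pi(\tau)|\le C\left(\frac1\Delta+e^{-\Delta\min(\tau,\beta-\tau)}\right),\qquad 0<\tau<\beta. \tag{11}$$

*The constant depends only on the order, $\beta$, $w$ and the numbers of ionic states and channels. The bounds on the GF also hold for $A$ and $B$ at different sites.*

*Proof.* Shift the lowest retained energy to zero. An ionic moment has the form $\pm Z^{-1}{\rm Tr}\prod_i(e^{-s_ih}Y_i)$, where the $s_i$ are the arcs between successive times on a circle of length $\beta$. The reduced moment is obtained by replacing each $e^{-s_ih}$ by $Pe^{-s_ih}$ and $Z$ by $Z^P$. We have

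$$\|e^{-sh}\|\le1,\qquad\|(1-P)e^{-sh}\|\le e^{-s\Delta},\qquad 1\le Z^P\le Z\le Z^P+{\rm const}\cdot e^{-\beta\Delta}.$$

The moments are therefore bounded, and they change by at most ${\rm const}\cdot\sum_ie^{-s_i\Delta}$.

Cumulants are polynomials in the moments. Hence the product of the vertices changes by at most ${\rm const}\cdot(e^{-\beta\Delta}+\sum e^{-t\Delta})$, where $t$ runs over the distances on the circle between operators of one vertex.

Now bound each line by its supremum over time. If one operator of a pair is a line end, its time integral of $e^{-t\Delta}$ is at most $2/\Delta$. The only other pair is $A,B$ in an unsplit diagram, which gives the last term of Eq. (11). The site sums, performed along a spanning tree, contribute at most $w^n$. ∎

For a closed family, Theorems 1 and 2 give

$$[AB]_{\mathcal F}=\langle AB\rangle^P_{\mathcal F}+O(1/\Delta), \tag{12}$$

where the operator on the right is $PABP$. This holds even when the transition passes through a removed state.

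Consider now spin-½ ions and any family. In the reduced space, $n_0=[X_{0\sigma}X_{\sigma0}]_{\mathcal F}$ and $n_\sigma=[X_{\sigma0}X_{0\sigma}]_{\mathcal F}$. Let $\eta^P$ denote the reduced value of $\eta(X_{0\sigma},X_{\sigma0})$, which does not depend on $\sigma$. Equation (7) gives

$$n_0+n_\uparrow+n_\downarrow=1-\eta^P. \tag{13}$$

In the full space one also has $n'_\sigma=[X_{\sigma d}X_{d\sigma}]_{\mathcal F}$ and $n_d=[X_{d\sigma}X_{\sigma d}]_{\mathcal F}$. Since $PX_{\sigma d}P=0$, Eqs. (7) and (10) give

$$n_0+n_\sigma+n'_{\bar\sigma}+n_d=1,\qquad n'_\sigma-n_\sigma=\eta^P+O(1/U). \tag{14}$$

The first relation holds for every family, so it is no test of an approximation. The second shows that properties 3 and 4 are equivalent. The mechanism found for the CHA in Ref. 5 is thus the only way in which completeness can fail.

### 3.3. *The complete chain approximation*

A chain fuses to a ring. Its fibre contains one other diagram, in which that ring is attached to a fourth-order cumulant. The closure of the CHA is therefore the CCHA. We now show that the preceding results survive its infinite summation, for any band and any bounded $V(k)$.

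Let $g(\omega)$ be the unperturbed GF of $f_\sigma$ at the Matsubara frequency $\omega$, and let $W=|V(k)|^2/(\varepsilon_k-i\omega)$. The local GF of the CCHA consists of all the diagrams of order zero and one, with $W_{jj}$ replaced by the average over $k$ of

$$\widetilde W=(W^{-1}-g)^{-1}.$$

The imaginary parts of $W^{-1}$ and $-g$ have the same sign, so $|\widetilde W|\le|V(k)|^2/|\omega|$. Since $|g|\le1/|\omega|$, we have $\widetilde W-W=Wg\widetilde W=O(|\omega|^{-3})$. Thus $\widetilde W_{jj}(\tau)$ is bounded uniformly in $U$.

Moreover, $\widetilde W-\widetilde W^P=\widetilde W(g-g^P)\widetilde W^P=O(U^{-1}\omega^{-2})$, so that $\widetilde W_{jj}(\tau)$ changes by $O(1/U)$ on passing to the reduced space.

Theorems 1 and 2 used only bounds on the kernel. Hence $n'_\sigma=n_\sigma$ at every $U$ and every strength of the hybridization. The common value tends, with error $O(1/U)$, to that of the reduced space, where Eq. (1) holds. This proves the identities that were checked numerically in Refs. 5 and 6.

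## 4. The Families that are not Closed

### 4.1. *The necessity of closure*

Call a fibre *broken* if $\mathcal F$ contains some but not all of its diagrams. Let $\eta_n$ be the term of order $n$ in $\eta^P$.

**Theorem 3.** *Suppose that a fibre of order $n$ is broken. At any temperature, and for all but finitely many $\varepsilon_f$, there is a model (2) with at most $n$ spin-½ ions for which $\eta_n\ne0$.*

The hybridization of this model is static and independent of the spin. The model can serve as the unit cell of a periodic lattice, and by continuity the defect persists when the cells are weakly coupled.

*Proof.* We work in the reduced space and proceed in five steps.

*(a) The lines can be chosen independently.* Assigning a separate kernel $W^{(l)}$ to each line makes $\eta_n$ a multilinear form $\eta_n(W^{(1)},\dots,W^{(n)})$. It is continuous in the supremum norm, and it is symmetric because $\mathcal F$ is invariant under relabelling.

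Suppose that $\eta_n$ vanishes for all the kernels (3) on a given set of sites. If the $W^{(l)}$ have the form (3), so does $\sum_lt_lW^{(l)}$ for $t_l\ge0$. The coefficient of $t_1\cdots t_n$ shows that the multilinear form vanishes on such kernels.

The matrices $V_iV_j^*$ span all complex matrices, and the functions $e^{-\varepsilon\tau}$ span a dense subspace of $C[0,\beta]$. The form then vanishes for arbitrary continuous kernels. It is therefore enough to find any kernels for which it is nonzero.

*(b) One fibre can be isolated.* Among the broken fibres of order $n$, choose one whose graph $\gamma$ has the largest number $v$ of vertices. Each vertex contains some $f_l$, so $v\le n$. Take the vertices of $\gamma$ as the sites, with the root as $j$.

Let $W^{(l)}$ have a single nonzero matrix element, equal to $Te^{-i\omega_l\tau}$, which puts the two ends of line $l$ at the sites they occupy in $\gamma$. The Matsubara frequencies $\omega_l$ are chosen below.

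The fibre of a graph $\gamma'$ can now contribute only if each vertex of $\gamma'$ is contained in a vertex of $\gamma$. If $\gamma'\ne\gamma$, it has more than $v$ vertices, so its fibre is not broken and drops out of Eq. (6). Hence

$$\eta_n(W^{(1)},\dots,W^{(n)})=\pm\sum_{S\in\mathcal S}G_{\gamma_S}(0),\qquad\mathcal S=\{S:\chi(\gamma_S)\ne\chi(\gamma_0)\}\ne\emptyset. \tag{15}$$

There is one overall sign because $\chi$ takes only the values 0 and 1.

*(c) Choice of the frequencies.* A *routing* of $\gamma_S$ pairs the raising with the lowering operators at each vertex, including $A$ and $B$. The pairs and the lines form *strands*: one open path joining $A$ to $B$, and some closed loops. Every strand contains a line.

Among all $S\in\mathcal S$ and all their routings, choose one with the largest number $q$ of strands. Give the lines of its $c$-th strand the frequency $\omega_l=L\nu_l$, where $\nu_l=(2c-1)\pi T$ and $L$ is a large odd integer.

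With the notation

$$f[\omega]=\beta^{-1/2}\!\int_0^\beta e^{i\omega\tau}f(\tau)\,d\tau,\qquad f^\dagger[\omega]=\beta^{-1/2}\!\int_0^\beta e^{-i\omega\tau}f^\dagger(\tau)\,d\tau,$$

line $l$ contributes $f^\dagger[\omega_l]f[\omega_l]$. For each $S$, invariance under time translations allows us to replace $A(0)B(0)$ by $T\,A[\Omega]B[\Omega]$. Here $\Omega$ is the frequency that balances the vertex of $A$. It also balances that of $B$, and it equals $L$ times an odd multiple of $\pi T$.

*(d) The limit of large $L$.* The Appendix shows that a vertex with $2m$ operators is

$$\kappa=\sum_{\rm pairings}\pm\prod_{i=1}^m\frac1{-iL\nu_i}\;K(Q_1,\dots,Q_m)+O(L^{-m-1}). \tag{16}$$

The sum runs over the pairings of each $f_{\sigma_i}$ with an $f^\dagger_{\sigma'_i}$ of the same frequency $L\nu_i$. The sign is that of the permutation producing the order $ff^\dagger\cdots ff^\dagger$, and

$$Q_i=\{X_{0\sigma_i},X_{\sigma'_i0}\},\qquad K=\partial_{t_1}\cdots\partial_{t_m}\ln\left\langle e^{\sum t_iQ_i}\right\rangle\Big|_{t=0}. \tag{17}$$

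The numbers $m$ of all the vertices add up to $n+1$. Only routings in which each strand carries a single frequency therefore contribute at order $L^{-n-1}$.

Such a routing has at least $q$ strands, because $q$ different frequencies occur. By the maximality of $q$, it has exactly $q$. Regrouping the string (4) into pairs gives a factor $-1$ for each closed loop, so all these routings have the same fermionic sign. We obtain

$$n!\sum_{S\in\mathcal S}G_{\gamma_S}(0)=\frac{(-1)^{q-1}T}{(-iL)^{n+1}\prod_l\nu_l}\;\sum_{S,\ \rm routings}\frac1{\nu_{\rm op}}\sum_{\rm spins}\ \prod_{\rm vertices}K+O(L^{-n-2}), \tag{18}$$

where $L\nu_{\rm op}>0$ is the frequency of the open strand. The sum contains at least the routing chosen in (c).

*(e) The remaining terms do not cancel.* With spins $\sigma=\pm1$, one has

$$\{X_{0\sigma},X_{\sigma'0}\}=\delta_{\sigma\sigma'}I-\sigma\sigma'X_{\bar\sigma\bar\sigma'}.$$

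The last operator annihilates the empty state. Expanding Eq. (17) in $z=e^{-\beta\varepsilon_f}$, we find

$$K=\sigma_1\sigma_1'\,\delta_{\sigma_1\sigma'_1}+O(z)\qquad(m=1),$$

$$K=(-1)^mz\prod_i(\sigma_i\sigma_i')\;{\rm Tr}\,{\rm Sym}\prod_iX_{\bar\sigma_i\bar\sigma'_i}+O(z^2)\qquad(m\ge2), \tag{19}$$

where Sym denotes the average over all orderings.

The traces are nonnegative, and they equal one when all the spins agree. In the product over the vertices the factors $\sigma_i\sigma_i'$ cancel, because the spin of each line and the external spin each occur twice. This is an instance of Marshall's sign rule.$^{11}$

Let $r$ be the number of vertices of $\gamma_S$ with $m\ge2$. There are $v+1$ vertices in all, so the values of $m$ at those $r$ vertices add up to $(n+1)-(v+1-r)=n-v+r$. Each routing thus gives

$$\sum_{\rm spins}\prod_{\rm vertices}K=(-1)^{n-v}(-z)^r\,b+O(z^{r+1}),\qquad b>0. \tag{20}$$

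The terms of Eq. (18) with the smallest $r$ all have the same sign. The coefficient of $L^{-n-1}$ is therefore a rational function of $z$ that is not identically zero. Away from its finitely many zeros, Eq. (15) is nonzero for large $L$. ∎

This shows that property 3 implies property 1, and completes the equivalence stated in the Introduction. It also shows that the closure of $\mathcal F$ is the unique smallest family that contains $\mathcal F$ and is complete on every lattice.

### 4.2. *The Dyson form and the $\Phi$-derivable approximations*

A diagram is irreducible if $A$ and $B$ cannot be separated by cutting one line. A family has the *Dyson form* if it consists of all the strings built from some set of irreducible diagrams. If $M$ is the sum of that set, the GF of the $f_\sigma$ is

$$G_{\mathcal F}=(M^{-1}-W)^{-1}. \tag{21}$$

A $\Phi$-derivable approximation is obtained by choosing a set of skeletons and fully renormalizing their vertices.$^{6,12}$ Its diagrams are those whose blocks, the maximal subgraphs without an articulation vertex, all belong to the chosen set.

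**Theorem 4.** *Let $\mathcal F$ have the Dyson form, and let $n$ be the lowest order at which it omits a diagram. Then Eq. (1) holds below order $n$ and fails at order $n$ on some lattice. The only $\Phi$-derivable families that are complete on every lattice are the atomic limit and the exact expansion.*

*Proof.* Below order $n$ no fibre is broken. Take an omitted diagram of order $n$. The root of its fused graph $\gamma$ contains some $f_l^\dagger$, and we choose $S=\{f_l^\dagger\}$.

In $\gamma_S$ the operator $A$ belongs to a second-order cumulant, joined by a single line to a diagram of order $n-1$. That diagram is in $\mathcal F$, so by the Dyson form $\gamma_S$ is in $\mathcal F$ too. The fibre is broken, and Theorem 3 applies.

Now let $\mathcal F$ be $\Phi$-derivable and closed, with a diagram of positive order. The fibre of that diagram contains a $\gamma_S$ of the kind just constructed, so the single line is one of the skeletons. Attaching a second-order cumulant through a single line then preserves membership of $\mathcal F$. By the preceding argument, no diagram can be omitted. ∎

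### 4.3. *Bravais lattices with one band*

Theorem 3 would be false if only Bravais lattices were admitted. Consider the chain with two lines and a loop attached to one of its vertices. On a Bravais lattice its value is the same whether the loop is on the first or on the middle vertex, although these diagrams lie in different fibres. Exchanging one for the other in a closed family can break closure without changing the GF.

For the common approximations, however, the failure already occurs on a Bravais lattice with one band. Suppose that $\mathcal F$ contains the chain of order $n$ but not the corresponding ring. Take $N$ sites, and let only the level $k=0$ hybridize, with $\varepsilon_{k=0}=\varepsilon_f$. Then $W_{ij}=|V|^2/[N(\varepsilon_f-i\omega)]$ for all $i,j$.

The fibre of a graph with $v$ vertices contributes in proportion to $N^{v-1-n}$, and $v=n$ only for the ring. With $D=\langle X_{00}+X_{\sigma\sigma}\rangle$ and $f_T$ the Fermi function, it follows that

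$$\eta_n=\frac TN\sum_\omega\frac{D^{n+1}|V|^{2n}}{(\varepsilon_f-i\omega)^{2n+1}}+O(N^{-2})=-\frac{D^{n+1}|V|^{2n}}{N\,(2n)!}\,f_T^{(2n)}(\varepsilon_f)+O(N^{-2}). \tag{22}$$

For all but finitely many $\varepsilon_f$, this is nonzero when $N$ is large. As $\eta_n$ is a polynomial in the $|V(k)|^2$, it is then nonzero for generic $V(k)$.

This covers every extension of the CHA that uses finitely many irreducible diagrams or finitely many skeletons, since such a family contains all the chains and omits the long rings. We have not decided whether Theorem 4 holds for all families when only Bravais lattices are admitted.

## 5. Concluding Remarks

The agreement between the reduced and the full space, found in Ref. 5 for one family and one ion, holds for every closed family and every ion. The error at each order is $O(1/\Delta)$, with a constant that depends on the lattice only through $w$. For a family that is not closed, working in the full space brings no remedy, because by Eq. (14) the same defect reappears there.

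Our criterion also answers the question behind the conjecture of Ref. 6. We have relied on the accounts of that conjecture in Refs. 5 and 7, and have not compared its rules with closure word for word. Any prescription of this kind is nevertheless decided by Theorems 1 and 3: it restores completeness on all lattices exactly when the family it produces is closed.

Theorem 4 explains why the CCHA had to lose the $\Phi$-derivability of the CHA. An incompatibility of similar spirit, between conservation laws and crossing symmetry, is known in weak-coupling theory.$^{13,14}$ It concerns a different expansion and two-particle identities.

The X-boson method$^7$ and dynamical mean field theory$^{15}$ have the form (21) and are complete, but they are not families in our sense. The first adjusts parameters in the vertices, and the second restricts the lattice sums. The latter is also true of the "locally complete" approximation of Ref. 16, which collects the diagrams with both external operators at one site, whether or not they share a vertex. Theorem 4 shows that a complete approximation of the form (21) cannot be obtained on all lattices by selecting diagrams alone.

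Closure guarantees normalization, but not that each $n_a$ lies between zero and one. We have also made no claim about the convergence of infinite families other than the CCHA.

## Appendix. The Cumulants at High Frequency

We derive Eq. (16). Consider first the moment of $2m$ operators $f[L\nu]$ and $f^\dagger[L\nu]$ of the reduced spin-½ ion, with all $\nu\ne0$. Split the time integral into the sectors $\beta>\tau_1>\dots>\tau_{2m}>0$.

In one sector, let $\lambda_s=\nu$ if the $s$-th operator is $f[L\nu]$, and $\lambda_s=-\nu$ if it is $f^\dagger[L\nu]$. Put $\Lambda_0=0$ and $\Lambda_s=\lambda_1+\dots+\lambda_s$. Insert ionic states $a_0,\dots,a_{2m}=a_0$ between the operators, and use the intervals between successive times as variables. Apart from matrix elements and the factor $\beta^{-m}Z^{-1}$, the integral is

$$\oint\frac{d\zeta}{2\pi i}\,\frac{e^{\beta\zeta}}{\prod_{s=0}^{2m}(\zeta-iL\Lambda_s+\varepsilon_{a_s})}. \tag{A.1}$$

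For large $L$ the poles form clusters, one for each distinct value of $\Lambda_s$. Enclose each cluster in a circle of fixed radius, on which $e^{\beta\zeta}$ is bounded. A cluster of $p$ poles contributes $O(L^{-(2m+1-p)})$.

Consecutive $\Lambda_s$ differ, so $p\le m+1$, with equality only for the cluster $\Lambda_0=\Lambda_2=\dots=\Lambda_{2m}=0$. Up to $O(L^{-m-1})$, we therefore need only the sectors made of $m$ adjacent pairs with cancelling $\lambda$. Each such pair gives a factor $1/(-iL\lambda)$, where $\lambda$ belongs to its first operator.

Pairs $ff$ and $f^\dagger f^\dagger$ vanish in the reduced space. For a mixed pair, the two possible orders and the sign of the time ordering give

$$\frac{f_\sigma f^\dagger_{\sigma'}}{-iL\nu}-\frac{f^\dagger_{\sigma'}f_\sigma}{iL\nu}=\frac{\{f_\sigma,f^\dagger_{\sigma'}\}}{-iL\nu}. \tag{A.2}$$

These products commute with $h$, so the $m+1$ poles of the cluster coincide. The remaining contour integral is $\beta^me^{-\beta\varepsilon_{a_0}}/m!$. Summing over the $m!$ orders of the pairs, the moment becomes

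$$\sum_{\rm pairings}\pm\prod_{i=1}^m\frac1{-iL\nu_i}\;\partial_{t_1}\cdots\partial_{t_m}\left\langle e^{\sum t_iQ_i}\right\rangle\Big|_{t=0}+O(L^{-m-1}). \tag{A.3}$$

The cumulant is the sum, over partitions of the operators into $b$ blocks, of signed products of moments with coefficient $(-1)^{b-1}(b-1)!$. Moments of odd order vanish, and Eq. (A.3) applies to each even block.

At order $L^{-m}$, and for a fixed pairing, only the partitions that keep each pair together survive. Their sum replaces the generating function in Eq. (A.3) by its logarithm, which gives Eq. (16).
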